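# Natural Pseudo-Dirac Twin Bino Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twin bino of supersymmetric Twin Higgs models was proposed as a natural thermal dark matter candidate, but its Higgs-mediated scattering is now in conflict with LZ for natural higgsino masses. We show that the conflict disappears if the bino and the twin bino share a Dirac mass. The lightest superparticle is then an approximate eigenstate of the twin symmetry, and its coupling to the pseudo-Goldstone Higgs boson cancels at leading order. We derive the exact tree-level amplitude and find a spin-independent cross-section about two orders of magnitude below that of a twin bino. The same mass term lifts the chirality suppression of annihilation, so heavy twin fermions are not needed. The observed abundance is obtained for a dark matter mass near 270 GeV, right-handed sleptons near 340 GeV and higgsinos at 0.7–1 TeV.

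*Introduction.*— The Twin Higgs (TH) mechanism [1] protects the electroweak scale with a $\mathbb Z_2$ symmetry that exchanges the Standard Model (SM) with a copy, whose fields we mark with primes. The Higgs boson is a pseudo-Goldstone boson of an approximate $SU(4)$. In supersymmetric (SUSY) $D$-term realizations, stops and gluinos near 2 TeV and a higgsino mass $\mu$ up to about 1 TeV are compatible with tuning of order 10% [2].

Badziak, Grilli di Cortona and Harigaya showed that these models also contain a thermal dark matter (DM) candidate [3]. Their Lightest Supersymmetric Particle (LSP) is the twin bino $\tilde B'$. It annihilates efficiently if the twin tau has at least a third of its mass and the twin stau is light. It scatters off nuclei through Higgs exchange, at a rate predicted to be within the reach of LZ for natural $\mu$.

LZ has since set a spin-independent (SI) limit that reaches $2.2\times10^{-48}\,{\rm cm}^2$ at 40 GeV [4]. As we show below, this pushes $\mu$ above 1.6 TeV for typical parameters of Ref. [3]. A blind spot exists for $\mu<0$, but it requires a relation among unrelated parameters and a stau near 100 GeV [3]. The twin stau LSP of Ref. [5] also couples to the Higgs without symmetry protection, and most of its parameter space was expected to be probed by LZ. Natural neutralino DM without a twin sector is under still greater pressure [6].

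In this Letter we show that the twin symmetry itself can suppress the scattering. We take the $\mathbb Z_2$-symmetric soft masses

$$
-\mathcal L=\tfrac12M_1(\tilde B\tilde B+\tilde B'\tilde B')+M_D\,\tilde B\tilde B'+{\rm h.c.},\qquad |M_1|\ll M_D . \tag{1}
$$

The mass eigenstates $\chi_\pm$ are close to $(\tilde B\pm\tilde B')/\sqrt2$. Their masses are therefore symmetric functions of $|H|^2$ and $|H'|^2$. The term linear in these variables is $SU(4)$ invariant and does not contain the Goldstone boson. In addition, $\chi_+\chi_-$ annihilation into light leptons proceeds in the $s$-wave. One mass term thus controls both direct detection and the abundance, and no new light field is required.

Several ingredients are known. Curtin and Gryba found the pseudo-Goldstone suppression of direct detection for a scalar added to the TH model, and noted that it applies to any DM with $SU(4)$-invariant couplings [7] (see also [8]). The coannihilation of pseudo-Dirac binos was studied by Hsieh [9] and in related work [10], where the Dirac partner is an additional singlet. A bino–twin bino mass mixing was used in Ref. [5] to shorten the stau lifetime. What is new here is the regime (1), in which an existing neutralino of the SUSY TH model acquires both properties, together with its scattering amplitude and thermal abundance.

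*Thermal abundance of the pseudo-Dirac LSP.*— We assume real parameters and a common $\tan\beta$ in the two sectors. The light scalar superpartners are the three right-handed sleptons, of mass $\tilde m$, and their twins. Other sfermions, the winos and the extra Higgs doublets are decoupled. The twin charged leptons need only be much lighter than the LSP.

We write $v=174$ GeV and $v'$ for the Higgs vacuum expectation values, $f^2=v^2+v'^2$, and $s_{2\beta}=\sin2\beta$. Numerical values refer to $v'/v=3$ and hypercharge coupling $g_1^2=0.13$. All of them follow from the displayed formulae, which are derived in the Supplemental Material.

Let $m_+>0$ and $m_-<0$ be the two light mass eigenvalues, and let $m$ be that of the LSP. Their mean magnitude is $M\simeq M_D$ and their splitting is

$$
\delta\equiv|m_-|-|m_+|\simeq\frac{g_1^2f^2\,\mu\, s_{2\beta}}{2(\mu^2-M^2)}-2M_1 . \tag{2}
$$

The first term is about 8 GeV for $\mu=1$ TeV and $\tan\beta=5$. This is below the freeze-out temperature $T_f\simeq11$ GeV, so both states are populated.

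Each of the six light sleptons contributes to $\chi_+\chi_-\to\ell\bar\ell$ or $\ell'\bar\ell'$. At threshold the sum is

$$
a\equiv\sigma_{+-}v_{\rm rel}\simeq\frac{3g_1^4}{4\pi L^2},\qquad L\equiv\frac{M^2+\bar m^2}{M}. \tag{3}
$$

Here $\bar m^2=(\tilde m^2+\tilde m'^2)/2$, and the $D$-terms give $\tilde m'^2-\tilde m^2=g_1^2(v'^2-v^2)|\cos2\beta|/2$. No fermion mass appears in Eq. (3).

The processes $\chi_\pm\chi_\pm\to\ell\bar\ell$ are $p$-wave. The effective cross-section [11] is therefore $(a/2)\,{\rm sech}^2(\delta/2T)$ at leading order. Integrating it from $x_f=|m|/T_f\simeq24$ gives

$$
\Omega h^2\simeq0.12\;\frac{\eta}{I(z)}\,\frac{0.9}{K}\left(\frac{L}{980\ {\rm GeV}}\right)^2,\qquad z=\frac{|\delta|}{2T_f}, \tag{4}
$$

$$
I(z)=\int_0^1{\rm sech}^2\frac z\tau\,d\tau=1-1.705\,z+z^2-\tfrac29z^4+\dots \tag{5}
$$

The factor $K=0.9\pm0.1$ collects thermal and higgsino-mixing corrections.

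The factor $\eta=(1+s'/s)\sqrt{86/g_*}$ accounts for the twin plasma. In it, $g_*$ counts both sectors at freeze-out and $s'/s$ is the ratio of their entropies after they decouple. If dark radiation is reduced by making the light twin fermions heavier [12], then $s'/s\lesssim0.15$ and $110\lesssim g_*\lesssim172$, so $0.7\lesssim\eta\lesssim1$. We use $\eta=1$, which requires the lightest sleptons.

Table I shows three points with $\Omega h^2=0.12$ [13]. The sleptons are 23–31% heavier than the LSP, so slepton coannihilation is unimportant.

| | P1 | P2 | P3 |
|---|---|---|---|
| $\mu$ [GeV] | 1000 | 700 | 1000 |
| $\tan\beta$ | 5 | 10 | 3 |
| $M_1$ [GeV] | 0 | 0 | 10 |
| $\delta$ [GeV] | 8.2 | 6.5 | −7.3 |
| $m$ [GeV] | 266 | 267 | −266 |
| $I(z)$ | 0.504 | 0.583 | 0.547 |
| $\tilde m$ [GeV] | 328 | 348 | 341 |
| $S$ [$10^{-4}\,{\rm GeV}^{-1}$] | 3.50 | 4.84 | 1.80 |
| $\xi$ | 0.020 | 0.028 | −0.010 |
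| $R$ | 0.117 | 0.125 | 0.083 |
| $\sigma_{\rm SI}$ [cm²] | $6.0\times10^{-49}$ | $1.3\times10^{-48}$ | $8.0\times10^{-50}$ |
| $\sigma_{\rm SD}^n$ [cm²] | $3.1\times10^{-44}$ | $1.7\times10^{-43}$ | $2.2\times10^{-44}$ |

*Table I. Thermal points for $M=270$ GeV and $\lambda=0.4$. The quantities $\lambda$, $S$, $\xi$ and $R$ are defined in the next section. The cross-sections use the upper value $Q=g_1^2$. The uncertainty in $K$ changes $\tilde m$ by about 5%.*

The solution extends beyond these points. Requiring $\tilde m\geq1.2|m|$, Eq. (4) can be satisfied for $|\delta|$ up to about 10 GeV at $M=250$ GeV, and up to about 7 GeV at $M=300$ GeV.

The abundance is not finely tuned. At P1 its logarithmic derivatives with respect to $\bar m$, $\delta$ and $M$ are $2.4$, $0.7$ and $-1.2$. The twin tau Yukawa coupling plays no role, so the perturbativity bound on $\tan\beta$ found in Ref. [3] does not arise.

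*Constraints and prospects for direct detection.*— Near its minimum, the Higgs potential has the quartic terms

$$
V\supset\lambda(|H|^2+|H'|^2)^2+\kappa|H|^4+\kappa'|H'|^4 . \tag{6}
$$

Let $h$ and $h'$ be the light Higgs boson and the radial mode. Their combined exchange is equivalent to that of an SM Higgs boson with coupling $-\frac12c\,h\bar\chi\chi$, where

$$
c=\sqrt2\,v\rho\left[\frac{\kappa'}{\lambda}\frac{\partial m}{\partial v^2}+\frac{\partial m}{\partial v^2}-\frac{\partial m}{\partial v'^2}\right],\qquad \rho=\frac{4\lambda v'^2}{m_{h'}^2}<1 . \tag{7}
$$

If $m$ depends only on $v^2+v'^2$, the last two terms cancel. What remains is proportional to the small $SU(4)$-breaking quartic.

The derivatives in Eq. (7) can be computed exactly. Let $N_B$ and $N_{B'}$ be the bino components of the LSP, and define

$$
S=\frac{m+\mu s_{2\beta}}{2(\mu^2-m^2)},\qquad Q=g_1^2(N_B^2+N_{B'}^2)\leq g_1^2,\qquad \xi=\frac{N_B^2-N_{B'}^2}{N_B^2+N_{B'}^2}. \tag{8}
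$$

Our main result is

$$
\boxed{\;c=-\sqrt2\,v\rho\,S\,Q\,R,\qquad R=\frac{\kappa'}{2\lambda}(1+\xi)+\xi,\qquad \xi=\pm\frac{\Delta}{\sqrt{4M_D^2+\Delta^2}}\;} \tag{9}
$$

Here $\Delta=g_1^2S\,(v'^2-v^2)$, and the sign is that of the eigenstate $\chi_\pm$. Equation (9) holds at tree level for any $M_1$ and $M_D$, to all orders in the higgsino mixing. The SI cross-section is $\sigma_{\rm SI}=5.8\times10^{-43}\,c^2\ {\rm cm}^2$.

For numerical values we take $\lambda=0.4$, typical of $D$-term models with extra gauge coupling $g_X\simeq2$ [2], and $\kappa'=\kappa$. The Higgs mass then fixes $\kappa=0.076$, $m_{h'}=750$ GeV and $\rho=0.78$. Top-quark loops make $\kappa'$ smaller than $\kappa$, which strengthens the suppression.

The twin bino of Ref. [3] is the limit $M_D\to0$, in which $\xi=-1$ and $|R|=1$. For $m=150$ GeV, $\mu=1$ TeV and $\tan\beta=5$, Eq. (9) gives $\sigma_{\rm SI}=2.6\times10^{-47}\,{\rm cm}^2$. The event rate in any recoil bin falls no faster than $1/m$, so the LZ limit at this mass is at most about $(150/40)\times2.2\times10^{-48}\simeq8\times10^{-48}\,{\rm cm}^2$. Even this weakened limit requires $\mu\gtrsim1.6$ TeV.

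In the regime (1), $\Delta$ is of order 10 GeV and $M_D$ is a few hundred GeV. Equation (9) then gives a bound that involves no accidental cancellation:

$$
|R|\leq\frac{\kappa'}{2\lambda}+\left(1+\frac{\kappa'}{2\lambda}\right)\frac{|\Delta|}{2M_D}. \tag{10}
$$

At the points of Table I, $\sigma_{\rm SI}$ is 60–140 times smaller than for a twin bino with the same $m$, $\mu$ and $\tan\beta$.

The bound covers a whole region. Take $|\mu|\geq800$ GeV, $\tan\beta\geq5$, $|m|\leq300$ GeV and $M_D\geq250$ GeV. Then $|S|\leq5.53\times10^{-4}\,{\rm GeV}^{-1}$ and $|\Delta|\leq17.4$ GeV, so $|R|\leq0.133$ and

$$
\sigma_{\rm SI}<2.0\times10^{-48}\ {\rm cm}^2 . \tag{11}
$$

This holds for either sign of $\mu$ and for either eigenstate. It lies below the lowest point of the LZ curve, and hence below the limit at every mass.

Unlike a twin bino, our LSP has a visible higgsino component and couples to the $Z$ boson. Its spin-dependent (SD) cross-section on neutrons is

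$$
\sigma^n_{\rm SD}=3.1\times10^{-38}\left[\frac{g_1^2N_B^2\,v^2\cos2\beta}{2(\mu^2-m^2)}\right]^2{\rm cm}^2 . \tag{12}
$$

This is below $1.1\times10^{-43}\,{\rm cm}^2$ throughout the same region. The lowest point of the LZ neutron limit is $3.7\times10^{-43}\,{\rm cm}^2$ [4]. All three points of Table I lie below both LZ minima. The suppression is incomplete, so points like P2 are targets for the next generation of xenon detectors.

The splitting $\delta$ is far too large for inelastic scattering. Only the lighter Majorana state survives today, and its annihilation into leptons is suppressed by velocity or by the lepton mass.

*Origin and consequences of the mass splitting.*— The scenario requires $|M_1|\lesssim10$ GeV. This is technically natural. For $M_1=0$ the bino–lepton–slepton interactions have a $U(1)$ symmetry under which $\tilde B$ and $\tilde B'$ carry opposite charges. No light field carries both hypercharges, so one-loop running preserves $M_1=0$.

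The wino and gluino masses regenerate $M_1$ at two loops [14]:

$$
\frac{dM_1}{d\ln Q_{\rm RG}}\supset\frac{2g_1^2}{(16\pi^2)^2}\left(\frac{88}{3}g_3^2M_3+9g_2^2M_2\right)\simeq0.75\ {\rm GeV} \tag{13}
$$

for $M_2=M_3=2$ TeV. Two decades of running give about 3.5 GeV. The higgsino threshold is of order $g_1^2\mu s_{2\beta}/16\pi^2\lesssim1$ GeV. Both are within the required range.

The mass $M_D$ arises from $\int d^2\theta\,Z\,W^\alpha W'_\alpha/M_*$, where $Z$ breaks SUSY. Reference [5] gives a construction in which this operator does not induce significant kinetic mixing. We assume that the mediation of SUSY breaking does not also generate a large $M_1$. We also assume that the sleptons are neutral under the extra gauge group, whose threshold corrections would otherwise make them heavy.

The heavier eigenstate decays to the LSP and a pair of leptons or twin leptons. For massless final states,

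$$
\Gamma=\frac{3g_1^4|\delta|^5}{480\pi^3}\left[\frac1{(\tilde m^2-M^2)^2}+\frac1{(\tilde m'^2-M^2)^2}\right]. \tag{14}
$$

At P1 this is $1.5\times10^{-10}$ GeV, about $10^6$ times the Hubble rate at freeze-out. The two states therefore remain in chemical equilibrium, as Eq. (4) assumes. The late bino decays that restrict the parameter space of Ref. [3] do not occur.

*LHC phenomenology.*— The thermal abundance predicts right-handed sleptons about 60–80 GeV above the LSP. For splittings below 100 GeV, ATLAS excludes selectrons up to at most 300 GeV and smuons up to at most 350 GeV, assuming degenerate left- and right-handed states [15]. Right-handed states supply only about 28% of that production rate. The sleptons of Table I lie near or above the largest excluded masses with this much smaller rate. We therefore expect them to be allowed, although we have not recast the searches.

The ATLAS search with boosted bosons excludes higgsinos between 450 and 900 GeV for LSP masses below 240 GeV [16]. Our LSP is heavier than this.

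The scenario has a distinctive signature. A slepton decays to $\chi_+$ and $\chi_-$ at comparable rates. The heavier state then decays promptly, with $c\tau\simeq1\ \mu$m at P1. About two thirds of these decays go to visible leptons, and the rest go to twin leptons. A sizable fraction of slepton and higgsino events thus contains an extra soft lepton pair with an invariant-mass endpoint at $|\delta|$.

*Discussion.*— A Dirac mass between the bino and its twin restores thermal neutralino DM in SUSY TH models for $\mu\lesssim1$ TeV. Compared with the twin bino LSP, it lowers the SI cross-section by about two orders of magnitude and removes the need for a heavy twin tau. The cost is a small Majorana bino mass and three light generations of right-handed sleptons.

Equations (9)–(11) are exact at tree level for the stated spectrum. The abundance is an analytic freeze-out calculation, with an estimated accuracy of 10% at fixed $\eta$. The effects of heavier states and of loops are estimated in the Supplemental Material. The dark radiation problem of mirror TH models must still be solved separately. It would be interesting to construct a complete mediation sector for Eq. (1) and to design a search for the soft lepton pairs.

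## Supplemental Material

**A. Neutralino eigenstates.** Let $\mathbf h=(N_{H_d},N_{H_u})$ be the visible higgsino components of a normalized eigenvector with eigenvalue $m$, and let $\mathbf n=(-\cos\beta,\sin\beta)$. The higgsino block $\mathcal M_H$ has off-diagonal entries $-\mu$.

The expectation value $v$ enters the quadratic form $N^T\mathcal MN$ only through $\sqrt2\,v\,q\,\mathbf n\cdot\mathbf h$, where $q=g_1N_B$. The twin sector has the same term with $v'$ and $q'=g_1N_{B'}$.

The higgsino rows of the eigenvalue equation give

$$
\mathbf h=-\frac{vq}{\sqrt2}(\mathcal M_H-m)^{-1}\mathbf n,\qquad(\mathcal M_H-m)^{-1}=\frac1{\mu^2-m^2}\begin{pmatrix}m&-\mu\\-\mu&m\end{pmatrix}. \tag{S1}
$$

Hence $\mathbf n\cdot\mathbf h=-\sqrt2\,vqS$. The Hellmann–Feynman theorem gives $\partial m/\partial v=\sqrt2\,q\,\mathbf n\cdot\mathbf h$, that is,

$$
\frac{\partial m}{\partial v^2}=-Sq^2,\qquad\frac{\partial m}{\partial v'^2}=-Sq'^2 . \tag{S2}
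$$

The two bino rows become

$$
\begin{aligned}
(M_1-g_1^2Sv^2-m)N_B+M_DN_{B'}&=0,\\
M_DN_B+(M_1-g_1^2Sv'^2-m)N_{B'}&=0 .
\end{aligned} \tag{S3}
$$

The determinant vanishes when

$$
m_\pm=M_1-\tfrac12g_1^2f^2S\pm\sqrt{M_D^2+\Delta^2/4}, \tag{S4}
$$

with $S$ and $\Delta$ evaluated at $m_\pm$. Setting $m_\pm\simeq\pm M$ on the right and using $S(M)+S(-M)=\mu s_{2\beta}/(\mu^2-M^2)$ gives Eq. (2). The corrections are a few percent in Table I.

Now multiply the first line of (S3) by $N_{B'}$ and the second by $N_B$. Their difference gives

$$
M_D(N_B^2-N_{B'}^2)=\Delta\,N_BN_{B'} .
$$

Their sum, together with (S4), shows that $N_BN_{B'}$ has the sign $\pm$. The identity $(N_B^2-N_{B'}^2)^2+4N_B^2N_{B'}^2=(N_B^2+N_{B'}^2)^2$ then yields the expression for $\xi$ in Eq. (9).

**B. Scattering off nucleons.** Write $H^0=v+\phi/\sqrt2$ and $H'^0=v'+\phi'/\sqrt2$. Equation (6) gives

$$
\mathcal M^2=4\begin{pmatrix}(\lambda+\kappa)v^2&\lambda vv'\\ \lambda vv'&(\lambda+\kappa')v'^2\end{pmatrix},\qquad\det\mathcal M^2=m_h^2m_{h'}^2 . \tag{S5}
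$$

The bound $\rho<1$ follows because $m_{h'}^2$ exceeds the lower diagonal entry. For $\kappa'=\kappa$, the value of $\kappa$ solves

$$
m_h^4-4(\lambda+\kappa)f^2m_h^2+16v^2v'^2\kappa(2\lambda+\kappa)=0 .
$$

A nucleon couples only to $\phi$. The LSP couples to $\phi$ and $\phi'$ with strengths $\sqrt2\,v\,\partial m/\partial v^2$ and $\sqrt2\,v'\,\partial m/\partial v'^2$. At zero momentum transfer,

$$
\frac c{m_h^2}=\sqrt2\,v\frac{\partial m}{\partial v^2}\,\frac{4(\lambda+\kappa')v'^2}{m_h^2m_{h'}^2}-\sqrt2\,v'\frac{\partial m}{\partial v'^2}\,\frac{4\lambda vv'}{m_h^2m_{h'}^2}. \tag{S6}
$$

This is Eq. (7). Inserting (S2) with $q^2=Q(1+\xi)/2$ and $q'^2=Q(1-\xi)/2$ gives Eq. (9). The bound (10) follows from $|\xi|\leq|\Delta|/2M_D$. For Eq. (11) we use

$$
|S|\leq\frac{|m|+|\mu|s_{2\beta}}{2(\mu^2-m^2)},
$$

whose right side increases with $|m|$ and $s_{2\beta}$ and decreases with $|\mu|$.

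With reduced mass $m_r$, the cross-sections are

$$
\sigma_{\rm SI}=\frac{m_r^2}{\pi}\left(\frac{c\,f_Nm_N}{\sqrt2\,v\,m_h^2}\right)^2,\qquad
\sigma^n_{\rm SD}=\frac{12m_r^2}{\pi}\left[\frac{N_{H_d}^2-N_{H_u}^2}{4v^2}\sum_qT_3^q\Delta_q^n\right]^2 . \tag{S7}
$$

We use $f_N=0.30$ and $\sum_qT_3^q\Delta_q^n=-0.59$. Equation (S1) gives

$$
N_{H_d}^2-N_{H_u}^2=-\frac{v^2q^2\cos2\beta}{2(\mu^2-m^2)},
$$

which leads to Eq. (12).

**C. Annihilation and decay.** Each right-handed slepton couples to its own bino with strength $y=\sqrt2g_1$. In terms of positive-mass fields, $\tilde B,\tilde B'\simeq(\chi_+\pm i\chi_-)/\sqrt2$.

Let $\mathcal T$ and $\mathcal U$ be the $t$- and $u$-channel amplitudes with the couplings removed. Up to phases, the amplitude is $\frac12y^2(\mathcal T-\mathcal U)$ for $\chi_\pm\chi_\pm$ and $\frac12y^2(\mathcal T+\mathcal U)$ for $\chi_+\chi_-$. The interference terms cancel in the sum of the cross-sections, so

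$$
\sigma_{++}=\sigma_{--}\equiv\sigma_M,\qquad\sigma_{+-}=\sigma_D-\sigma_M .
$$

Here $\sigma_D$ is the cross-section of a Dirac fermion with amplitude $y^2\mathcal T$.

For one massless lepton, $\sum_{\rm spins}|\mathcal T|^2=(M^2-\hat t)^2/(\tilde m^2-\hat t)^2$. In the center-of-mass frame each particle has velocity $u$, and $M^2-\hat t=\hat s(1-u\cos\theta)/2$ with $\hat s=4M^2/(1-u^2)$. With $r=\tilde m^2/M^2$,

$$
2u\,\sigma_D=\frac{y^4}{32\pi\hat s}\left\langle\frac{(M^2-\hat t)^2}{(\tilde m^2-\hat t)^2}\right\rangle_\theta=\frac{g_1^4}{8\pi M^2(1+r)^2}\left[1+\frac{4(r^2-3r-1)}{3(1+r)^2}u^2+\dots\right]. \tag{S8}
$$

Summing the leading term over three sleptons and three twin sleptons gives Eq. (3). Replacing their squared masses by $\bar m^2$ changes the sum by less than 1%.

The thermal average [17] is $\langle\sigma_Dv_{\rm rel}\rangle=a(1+b_D/x)$, with $x=|m|/T$. The standard Majorana result [18], with coupling $y/\sqrt2$, gives $\langle\sigma_Mv_{\rm rel}\rangle=a\,b_M/x$. The coefficients are

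$$
b_D=\frac{r^2-18r-7}{2(1+r)^2},\qquad b_M=\frac{1+r^2}{(1+r)^2}. \tag{S9}
$$

With Boltzmann weight $w=e^{-|\delta|/T}$,

$$
\sigma_{\rm eff}=\frac{(1+w^2)\sigma_M+2w(\sigma_D-\sigma_M)}{(1+w)^2}=\frac{\sigma_D}2\,{\rm sech}^2\frac{\delta}{2T}+\sigma_M\tanh^2\frac\delta{2T}. \tag{S10}
$$

The freeze-out solution [11] is

$$
\Omega h^2=\frac{1.07\times10^9\,{\rm GeV}^{-1}\,(1+s'/s)}{\sqrt{g_*}\,M_{\rm Pl}\,J},\qquad J=\int_{x_f}^\infty\frac{\langle\sigma_{\rm eff}v_{\rm rel}\rangle}{x^2}\,dx\equiv\frac{K\,a\,I(z)}{2x_f}. \tag{S11}
$$

We take $M_{\rm Pl}=1.22\times10^{19}$ GeV. The usual logarithmic freeze-out condition gives $x_f\simeq24$. The factor $1+s'/s$ appears because the conserved yield is normalized to the entropy of both sectors. Inserting Eq. (3) gives Eq. (4).

Equation (5) follows from

$$
I=1-z\int_z^\infty\frac{\tanh^2t}{t^2}\,dt,\qquad\int_0^\infty\frac{\tanh^2t}{t^2}\,dt=\frac{14\zeta(3)}{\pi^2}=1.705 .
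$$

There are two main contributions to $K$.

1. The $1/x$ terms change $J$ by the fraction $[b_DI_1+b_M(1-2I_1)]/(x_fI)$, where $I_1=\int_0^1\tau\,{\rm sech}^2(z/\tau)\,d\tau$. Since $I/2\leq I_1\leq1/2$, they reduce $J$ by between 3% and 10% in Table I.
2. The higgsino components (S1) reduce $\sigma_{+-}$ by the fraction $g_1^2f^2(\mu^2+M^2)/[2(\mu^2-M^2)^2]$, which is 2–6%.

We estimate at a few percent each the effects of gauge and Higgs exchange away from their poles, of the mass prefactor in $w$, and of slepton coannihilation. Sleptons make up less than 3% of the superpartners at $T_f$ for $\tilde m\geq1.2|m|$. These effects motivate the quoted uncertainty in $K$.

For the decay, slepton exchange and a Fierz transformation give the operator $G\,(i\bar\chi_+\gamma^\mu\chi_-)(\bar\ell\gamma_\mu P_R\ell)$, with $G=g_1^2/[2(\tilde m^2-M^2)]$. This is an allowed Fermi transition, with width $G^2|\delta|^5/120\pi^3$. Summing over the six channels gives Eq. (14).

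**D. Heavier states and loops.** This section contains estimates that are not used in deriving Eq. (9).

*Other gauginos.* Equation (S2) remains exact when the winos and the gaugino $\tilde X$ of the extra gauge group are included, with $q=g_1N_B-g_2N_W+g_XN_X$ and similarly for $q'$. The formula for $c$ then holds with $Q=q^2+q'^2$ and $\xi=(q^2-q'^2)/Q$. Solving the additional rows to first order gives the following changes:

- The winos shift $\xi$ by $-g_2^2S(v'^2-v^2)/(M_2-m)$ and increase $Q$ by the fraction $g_2^2Sf^2/(M_2-m)$.
- For a $\mathbb Z_2$-even LSP, $\tilde X$ increases $Q$ by the fraction $2g_X^2Sf^2/(M_X-m)$.
- For a $\mathbb Z_2$-odd LSP, $\tilde X$ shifts $\xi$ by $-2g_X^2S(v'^2-v^2)/(M_X-m)$.

With $M_2=2$ TeV, $M_X=8$ TeV and $g_X=2$, the combined effect does not increase any SI cross-section in Table I.

*Extra Higgs doublets.* Their exchange adds roughly

$$
0.3\,\frac{m_h^2}{m_A^2}\,\frac{\mu\tan\beta\,|\cos2\beta|}{m+\mu s_{2\beta}}
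$$

to $|R|$. This is at most 0.02 in Table I for $m_A\geq2$ TeV. An order-one difference between the values of $\tan\beta$ in the two sectors would spoil the cancellation.

*Loops.* Corrections to the LSP mass that are linear in $|H|^2$ and $|H'|^2$ remain $SU(4)$ invariant as long as the couplings in the loop respect $\mathbb Z_2$. Slepton loops generate an anapole moment of order $5\times10^{-8}\,{\rm GeV}^{-2}$, equivalent to an SI cross-section of order $10^{-50}\,{\rm cm}^2$.

The mass $M_D$ also induces photon–twin photon kinetic mixing at three loops, of order $e^2(3y^2)^2/(16\pi^2)^3\sim10^{-8}$ or less. This does not affect the neutral LSP. If the twin photon is massless, supernova bounds on millicharged particles [19] may require a twin electron heavier than about 100 MeV.

## References

[1] Z. Chacko, H.-S. Goh and R. Harnik, Phys. Rev. Lett. 96, 231802 (2006).

[2] M. Badziak and K. Harigaya, arXiv:1703.02122; arXiv:1707.09071; arXiv:1711.11040.

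[3] M. Badziak, G. Grilli di Cortona and K. Harigaya, "Natural Twin Neutralino Dark Matter," arXiv:1911.03481.

[4] LZ Collaboration, arXiv:2410.17036. The quoted limits are also reviewed in F. Kahlhoefer et al., arXiv:2611.21052.

[5] M. Badziak, G. Grilli di Cortona, K. Harigaya and M. Łukawski, arXiv:2202.10488.

[6] X. Wang and M. Abdughani, arXiv:2602.14088; H. Baer, V. Barger and D. Sengupta, arXiv:2607.05648.

[7] D. Curtin and S. Gryba, arXiv:2101.11019.

[8] F. Bishara and C. B. Verhaaren, arXiv:1811.05977.

[9] K. Hsieh, arXiv:0708.3970.

[10] R. Harnik and G. D. Kribs, arXiv:0810.5557; G. Bélanger et al., arXiv:0905.1043; A. De Simone, V. Sanz and H. P. Sato, arXiv:1004.1567; M. R. Buckley, D. Hooper and J. Kumar, arXiv:1307.3561.

[11] K. Griest and D. Seckel, Phys. Rev. D 43, 3191 (1991).

[12] R. Barbieri, L. J. Hall and K. Harigaya, arXiv:1609.05589.

[13] Planck Collaboration, arXiv:1807.06209.

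[14] S. P. Martin and M. T. Vaughn, arXiv:hep-ph/9311340.

[15] ATLAS Collaboration, arXiv:2503.17186.

[16] ATLAS Collaboration, arXiv:2108.07586.

[17] P. Gondolo and G. Gelmini, Nucl. Phys. B 360, 145 (1991).

[18] M. Garny, A. Ibarra and S. Vogl, arXiv:1503.01500.

[19] J. H. Chang, R. Essig and S. D. McDermott, arXiv:1803.00993.
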